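\documentclass[journal,final,twocolumn]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{cor}{Corollary}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{\Large\bfseries Lyapunov-based tardiness bounds and soft real-time optimality of EDF on heterogeneous multiprocessors}
\author{Claude}
\date{Autonomous unpublished manuscript}


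\maketitle

\begin{abstract}
A scheduler is soft real-time optimal if it keeps the tardiness of every feasible sporadic task system bounded. We prove that Unr-EDF, the extension of earliest-deadline-first (EDF) scheduling to unrelated multiprocessors due to Tang, Voronov, and Anderson, has this property. This settles a question that they left open. Tardiness is at most $K\Tm$, where $\Tm$ is the largest period and $K$ depends only on the matrix of speeds. For global EDF on $m$ uniform processors, or on $m$ identical processors with affinity masks, we prove the bound $(6m-1)\Tm$, which involves neither the utilizations nor the number of tasks. Examples show that $K$ must depend on the speeds and that the order $m\Tm$ is best possible.
\end{abstract}

\begin{IEEEkeywords}
Real-time scheduling, heterogeneous multiprocessors, tardiness, Lyapunov functions, Razumikhin technique.
\end{IEEEkeywords}

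\section{Introduction}

Many real-time workloads can tolerate late jobs, provided that the lateness stays bounded. They increasingly run on heterogeneous hardware, where the speed of a task depends on the processor that executes it. A scheduler is called \emph{soft real-time (SRT) optimal} if it guarantees bounded tardiness for every task system that does not overload the platform, including those that load it fully.

On identical processors, global earliest-deadline-first (GEDF) scheduling is SRT-optimal \cite{devi2008}, and its tardiness has been studied in detail (see, e.g., \cite{leontyev2010,valente2016,ahmed2021}). Yang and Anderson \cite{yang2017} proved SRT-optimality on uniform processors, with a bound exponential in the number of processors. Tang, Voronov, and Anderson \cite{tang2019} then showed, both for uniform processors and for identical processors with affinity masks, that the tardiness of task $i$ is at most
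\begin{equation}\label{eq:old}
\frac{2U-u_i}{2u_{\min}}\,\Tm .
\end{equation}
Here $u_i$ is the utilization of task $i$, $U$ and $u_{\min}$ are the total and the smallest utilization, and $\Tm$ is the largest period. For $n$ tasks, (\ref{eq:old}) is at least $(n-\frac12)\Tm$, and one light task can make it arbitrarily large.

The most general of the standard models is the unrelated multiprocessor, where each pair of a task and a processor has its own speed. For this model, the same authors introduced the scheduler Unr-EDF \cite{tang2021} (see also \cite{tang2024}). They bounded its tardiness for task systems that leave some capacity unused, by a quantity that diverges as the unused capacity tends to zero. Their simulations suggested that Unr-EDF is SRT-optimal. To our knowledge, this question has remained open.

We answer it affirmatively, with a bound that is uniform over the whole feasible region (Theorem~\ref{thm:unr}). The proof constructs a piecewise quadratic Lyapunov function that does not increase along the flows or at the jumps of the schedule. We also determine the order of the worst-case tardiness of GEDF on $m$ uniform processors and on $m$ processors with affinity masks. In both models it lies between $(m-1)\Tm$ and $(6m-1)\Tm$ (Theorem~\ref{thm:greedy} and Example~\ref{ex:ladder}). The upper bound comes from a Razumikhin-type argument.

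\section{Preliminaries}\label{sec:pre}

\emph{Notation:} We write $a^+=\max\set{a,0}$. For a vector $z$ and an index set $Q$, we write $z(Q)=\sum_{i\in Q}z_i$, and $\abs{z}_1$, $\abs{z}_2$, $\abs{z}_\infty$ are the usual norms. A linear form $h$ is identified with its vector of coefficients, so that $h(z)=h\cdot z$. The convex hull of a set $\R$ is $\conv\R$.

\subsection{Sporadic tasks on heterogeneous multiprocessors}

We use the standard preemptive model with free migration \cite{tang2019,tang2021}.

\begin{defn}
A \emph{sporadic task system} consists of $n$ tasks. Task $i$ has a cost $C_i>0$, a period $T_i>0$, and the utilization $u_i=C_i/T_i$. It releases jobs at nonnegative times that are at least $T_i$ apart. Each job needs a positive amount of work not exceeding $C_i$, and its deadline is $T_i$ after its release. A task is \emph{pending} if it has a released unfinished job. Only the oldest such job, called the \emph{current} job, may execute, and $d_i(t)$ denotes its deadline. A job with deadline $d$ that finishes at time $t$ has \emph{tardiness} $(t-d)^+$.
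\end{defn}

\begin{defn}
An \emph{unrelated platform} with $m$ processors is given by a matrix $S=(s_{ij})$, where $s_{ij}\ge0$ is the speed of task $i$ on processor $j$. A partial matching of tasks to processors gives a \emph{rate vector} $r\in\Real^n$, with $r_i=s_{ij}$ if $i$ is matched to $j$ and $r_i=0$ if $i$ is unmatched. Let $\R$ be the finite set of rate vectors. A \emph{schedule} selects a matching of pending tasks at each time $t\ge0$, with a measurable rate vector $r(t)$. The task system is \emph{feasible} if $u\in\conv\R$.
\end{defn}

This is the feasibility condition of \cite{baruah2004}. No scheduler can do without it: if jobs of full cost arrive periodically and tardiness is bounded, then the time average of $r(t)$ converges to $u$.

Two special cases are of interest.
\begin{itemize}
\item On a \emph{uniform platform}, $s_{ij}=s_j$ with $s_1\ge\cdots\ge s_m>0$. For a set $Q$ of tasks, we put $\rk Q=\min\set{\abs{Q},m}$.
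\item On an \emph{affinity platform}, $s_{ij}\in\set{0,1}$, and we put $s_1=\cdots=s_m=1$. A set of tasks is \emph{matchable} if its members can be placed on distinct processors on which they have speed $1$. We let $\rk Q$ be the largest size of a matchable subset of $Q$.
\end{itemize}
In both cases, let $f_0=0$ and $f_k=s_1+\cdots+s_k$. Every $r\in\R$ satisfies $r(Q)\le f_{\rk Q}$. Feasibility therefore implies
\begin{equation}\label{eq:feas}
u(Q)\le f_{\rk Q}\quad\text{for every set $Q$ of tasks}.
\end{equation}

As in \cite{tang2021,tang2024}, we measure progress in units of time. If task $i$ is pending and its current job has received the amount of work $e_i(t)$, its \emph{virtual time} is
$$
v_i(t)=d_i(t)-T_i+e_i(t)/u_i\in[d_i(t)-T_i,\,d_i(t)].
$$
The \emph{deviation} of task $i$ is $x_i(t)=(t-v_i(t))^+$ if the task is pending, and $x_i(t)=0$ otherwise. A release leaves $x_i$ unchanged. A completion cannot increase $x_i$, since the next job is released no earlier than the deadline of the finished one. Hence the following hold under any schedule.
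\begin{enumerate}[(D1)]
\item $x(0)=0$. The function $x$ is right-continuous, has finitely many jumps in bounded intervals, and is Lipschitz between jumps. No component increases at a jump.
\item $u_i\dot x_i(t)=u_i-r_i(t)$ for almost all $t$ with $x_i(t)>0$. Consequently, $x_i(t)\le x_i(\tau)+t-\tau$ for $0\le\tau\le t$.
\item $t-d_i(t)\le x_i(t)$ while task $i$ is pending. Hence the tardiness of its jobs is at most $\sup_t x_i(t)$.
\end{enumerate}

\subsection{Schedulers}

We state the results for two classes of schedules, each with a parameter $\Delta>0$.

\begin{defn}\label{def:weighted}
A schedule is \emph{$\Delta$-weighted} if, for every $t$, there is $w(t)\in\Real^n$ such that $\abs{w(t)-x(t)}_\infty\le\Delta$ and
$$
w(t)\cdot r(t)=\max_{r\in\R}\,w(t)\cdot r .
$$
\end{defn}

Unr-EDF \cite{tang2021} selects a matching that maximizes $w(t)\cdot r$, where $w_i(t)=0$ if task $i$ is not pending, and otherwise
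\begin{equation}\label{eq:unr}
w_i(t)=\Tm+D_i(t)-d_i(t).
\end{equation}
The \emph{pseudo-deadline} $D_i(t)\in(t,t+T_i]$ is the first time after $t$ that differs from the latest release of task $i$ by a multiple of $T_i$. For a pending task,
$$
w_i-(t-v_i)=\Tm+(D_i-t)-(d_i-v_i)\in[0,2\Tm],
$$
and $x_i-(t-v_i)\in[0,\Tm]$. Thus every Unr-EDF schedule is $2\Tm$-weighted.

\begin{defn}\label{def:greedy}
A schedule on a uniform or affinity platform is \emph{$\Delta$-greedy} if, for every $t$, the pending tasks can be ordered so that
\begin{itemize}
\item[(i)] $i$ precedes $j$ whenever $x_i(t)>x_j(t)+\Delta$;
\item[(ii)] every initial segment $Q$ of the order receives the total rate $f_{\rk Q}$.
\end{itemize}
\end{defn}

GEDF orders the pending tasks by their current deadlines, with ties broken in any way. On a uniform platform, it gives processor $k$ to the $k$th task \cite{yang2017}. On an affinity platform, it scans the tasks in order and selects each task whose addition keeps the selected set matchable \cite{cerqueira2014,tang2019}. Both rules give (ii), the second because the matchable sets form a matroid \cite{oxley2011}. If $x_i>x_j+\Tm$, then $d_i\le v_i+\Tm<v_j\le d_j$. Thus every GEDF schedule is $\Tm$-greedy.

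\section{Lyapunov analysis of tardiness}\label{sec:main}

We first treat unrelated platforms, and then derive the sharper bound for uniform and affinity platforms. The two arguments are independent.

\subsection{Unrelated platforms by piecewise quadratic Lyapunov functions}

Weighted schedules are perturbed Max-Weight schedules \cite{tassiulas1992}, and the natural Lyapunov function for them is $\sum_iu_ix_i^2$. The error $w-x$ adds a term of order $\Delta$ to its derivative. Unused capacity absorbs this term when $x$ is large, but at full load it need not be absorbed. We modify the function so that the term does not arise.

\begin{thm}\label{thm:unr}
For every speed matrix $S$ there is a constant $K(S)$ with the following property. In every $\Delta$-weighted schedule of a feasible task system on $S$, every job has tardiness at most $K(S)\Delta$.
\end{thm}

The Lyapunov function is supplied by the next lemma. Given positive numbers $u_1,\dots,u_p$, let $\ip{y}{z}_u=\sum_{i=1}^pu_iy_iz_i$. Let $\norm{\cdot}_u$ be the corresponding norm on $\Real^p$, and let $\Pi_L$ be the corresponding orthogonal projection onto a subspace $L$.

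\begin{lem}\label{lem:V}
For every finite set $\HH$ of linear forms on $\Real^p$ there are a constant $N\ge1$ and a finite family $\LL$ of subspaces, with $\Real^p\in\LL$, such that the following holds. For all $0<u_1\le\cdots\le u_p$ and all $\delta>0$, there are numbers $c_L\in[0,N^2\delta^2u_p]$ such that, if $\xi\in\Real^p$ and $L$ attains the maximum in
\begin{equation}\label{eq:V}
V(\xi):=\max_{L\in\LL}\big(\norm{\Pi_L\xi}_u^2+c_L\big),
\end{equation}
then $y=\Pi_L\xi$ satisfies, for all $h\in\HH$,
\begin{equation}\label{eq:sign}
\begin{aligned}
h(y)>0&\ \Longrightarrow\ h(\xi)\ge\delta,\\
h(y)<0&\ \Longrightarrow\ h(\xi)\le-\delta.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the subspaces.} The \emph{lead} of a nonzero form is the smallest index at which it has a nonzero coefficient. To \emph{normalize} the form is to divide it by that coefficient. Let $\A$ be the smallest set that contains the normalized nonzero members of $\HH$ and that contains the normalized difference of any two distinct members of $\A$ with the same lead. Such a difference has a larger lead. So $\A$ can be built one lead at a time, and it is finite. Let $\LL$ consist of the common kernels of all subsets of $\A$.

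For $L\in\LL$, let $L^\circ$ be the space of forms that vanish on $L$, and let $I(L)$ be the set of leads of its nonzero members. Then $\abs{I(L)}=\dim L^\circ$. We need two facts.
\begin{itemize}
\item[(A)] $L^\circ$ has a basis $\set{h^j:j\in I(L)}\subseteq\A$ in which $h^j$ has lead $j$.
\item[(B)] Suppose that $h\in\A\cup\HH$ does not vanish on $L$. Then $L'=L\cap\ker h$ belongs to $\LL$, and $I(L')=I(L)\cup\set{k}$ for some $k\notin I(L)$. Moreover, there is $g\in L$ with $h(g)=1$ and $g_i=0$ for all $i>k$.
\end{itemize}

To prove (A), choose one member of $\A\cap L^\circ$ for each lead that occurs in this set. Any other member, minus the chosen form with the same lead, is a multiple of a member of $\A\cap L^\circ$ with a larger lead. By downward induction on the lead, the span of the chosen forms contains $\A\cap L^\circ$, and so it equals $L^\circ$. The chosen forms have distinct leads. Hence they form a basis, and their leads make up $I(L)$.

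The first assertions of (B) follow from the definitions and a dimension count. To find $g$, put $g_k=1$, set the other coordinates outside $I(L)$ to zero, and solve $h^j(g)=0$ for $g_j$ in decreasing order of $j\in I(L)$. Then $g\in L$ and $g_i=0$ for $i>k$. Some form with lead $k$ vanishes on $L'$, and this form does not vanish at $g$. Hence $g\notin L'$, that is, $h(g)\ne0$, and we can rescale $g$.

Fix one such $g$ for each pair $(L,h)$. Choose $\kappa\ge1$ such that $\abs{g}_2\le\kappa$ for all these vectors and $\abs{h}_1\le\kappa$ for all $h\in\A\cup\HH$. Put
$$
\Lambda=2p\kappa^4,\qquad N=\sqrt{p}\,\Lambda^{2^p}.
$$
None of these choices involves $u$ or $\delta$. Since the $u_i$ are nondecreasing, the vector in (B) satisfies
\begin{equation}\label{eq:g}
\norm{g}_u^2\le\kappa^2u_k .
\end{equation}

\emph{Step 2: the constants.} Let $0=\omega_0<\omega_1<\cdots<\omega_q$ be the distinct values of $u(I)$ for $I\subseteq\set{1,\dots,p}$, so that $q<2^p$. Define $\phi(\omega)=\delta\Lambda^l$ for $\omega\in(\omega_{l-1},\omega_l]$, and let
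$$
c_L=\int_0^{u(I(L))}\phi(\omega)^2\,d\omega .
$$
Since $\omega_q\le pu_p$, we have $0\le c_L\le N^2\delta^2u_p$.

Now let $L$ attain the maximum at $\xi$. Put $y=\Pi_L\xi$ and $z=\xi-y$. Define $l$ by $u(I(L))=\omega_l$, and let $\rho=\delta\Lambda^l\ge\delta$. Then $\phi\le\rho$ to the left of $\omega_l$, and $\phi\ge\Lambda\rho$ to the right of $\omega_l$.

\emph{Step 3: comparison with larger subspaces.} The form $\ip{z}{\cdot}_u$ vanishes on $L$. By (A), it equals $\sum_{j\in I(L)}\pi_jh^j$ for some numbers $\pi_j$. Fix $j\in I(L)$, and let $L_j\in\LL$ be the common kernel of the basis forms other than $h^j$. Then $I(L_j)=I(L)\setminus\set{j}$ and $L=L_j\cap\ker h^j$. The vector $g\in L_j$ of the pair $(L_j,h^j)$ satisfies $\ip{z}{g}_u=\pi_j$, and (\ref{eq:g}) holds with $k=j$. The Cauchy--Schwarz inequality and the maximality of $L$ give
\begin{align*}
\frac{\pi_j^2}{\kappa^2u_j}\le\norm{\Pi_{L_j}z}_u^2
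&=\norm{\Pi_{L_j}\xi}_u^2-\norm{y}_u^2\\
&\le c_L-c_{L_j}\le u_j\rho^2 .
\end{align*}
Thus $\abs{\pi_j}\le\kappa\rho u_j$. In the identity $u_iz_i=\sum_j\pi_jh^j_i$, only indices $j\le i$ contribute, and for these $u_j\le u_i$. Therefore
\begin{equation}\label{eq:z}
\abs{z}_\infty\le p\kappa^2\rho .
\end{equation}

\emph{Step 4: comparison with smaller subspaces.} Let $h\in\HH$ satisfy $h(y)\ne0$. Take $L'$, $k$, and $g$ from (B). The difference $\norm{y}_u^2-\norm{\Pi_{L'}\xi}_u^2$ is the squared distance from $y$ to $L'$, and $y-h(y)g\in L'$. By (\ref{eq:g}) and the maximality of $L$,
\begin{align*}
\kappa^2u_k\,h(y)^2&\ge\norm{y}_u^2-\norm{\Pi_{L'}\xi}_u^2\\
&\ge c_{L'}-c_L\ge u_k\Lambda^2\rho^2 .
\end{align*}
Hence $\abs{h(y)}\ge2p\kappa^3\rho$, whereas $\abs{h(z)}\le p\kappa^3\rho$ by (\ref{eq:z}). It follows that $h(\xi)$ has the sign of $h(y)$ and that $\abs{h(\xi)}\ge\rho\ge\delta$.
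\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unr}]
Number the tasks so that $u_1\le\cdots\le u_n$. The constants below depend only on $S$ and on this numbering, and $K(S)$ will be their maximum over the finitely many numberings.

Put $K_{n+1}=0$. We show by downward induction on $p$ that there is $K_p$ with $x_i(t)\le K_p\Delta$ for all $i\ge p$ and $t\ge0$. Assume this for $p+1$. Let $\gamma\ge1$ be an upper bound for $\abs{r'-r}_1$ over $r,r'\in\R$. Let $\HH$ consist of the coordinate forms on $\Real^p$ and of all differences $r'-r$, restricted to their first $p$ coordinates. Apply Lemma~\ref{lem:V} with
$$
\delta=2\gamma(1+K_{p+1})\Delta,
$$
and let $\xi(t)=(x_1(t),\dots,x_p(t))$. We regard $\Real^p$ as a subspace of $\Real^n$ by appending zeros. The induction hypothesis gives
\begin{equation}\label{eq:err}
\abs{w(t)-\xi(t)}_\infty\le(1+K_{p+1})\Delta=\delta/(2\gamma).
\end{equation}

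Fix $t$, let $L$ attain the maximum in (\ref{eq:V}) at $\xi(t)$, and put $y=\Pi_L\xi(t)$. Applying (\ref{eq:sign}) to the coordinate forms, we obtain
\begin{equation}\label{eq:ypos}
y_i\ge0,\quad\text{and}\quad y_i=0\ \text{ if }\ \xi_i(t)=0 .
\end{equation}
Suppose that $(r'-r(t))\cdot y>0$ for some $r'\in\R$. Then $(r'-r(t))\cdot\xi(t)\ge\delta$ by (\ref{eq:sign}), and $(r'-r(t))\cdot w(t)\ge\delta/2$ by (\ref{eq:err}). This contradicts the choice of $r(t)$. So $r(t)$ maximizes $y\cdot r$ over $\R$, and feasibility gives
\begin{equation}\label{eq:drift}
y\cdot(u-r(t))\le0 .
\end{equation}

Between jumps, $\xi$ and $V(\xi)$ are locally Lipschitz in time. Suppose that both are differentiable at $t>0$ and that the equation in (D2) holds at $t$ for all $i$ with $x_i(t)>0$. The function
$$
\tau\mapsto V(\xi(\tau))-\norm{\Pi_L\xi(\tau)}_u^2-c_L
$$
is nonnegative and vanishes at $t$, so its derivative at $t$ is zero. By (D2), (\ref{eq:ypos}), and (\ref{eq:drift}),
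$$
\frac{d}{dt}V(\xi(t))=2\ip{y}{\dot\xi(t)}_u=2y\cdot(u-r(t))\le0 .
$$

At a jump, join $\xi(t^-)$ to $\xi(t)$ by a line segment. The segment lies in the nonnegative orthant. Hence, at each of its points, (\ref{eq:sign}) shows that the vector $y$ of a maximizing subspace is nonnegative. By the same computation and (D1), the derivative of $V$ along the segment is $2\ip{y}{\xi(t)-\xi(t^-)}_u\le0$ almost everywhere.

Thus $V(\xi(t))$ is nonincreasing. Since $\Real^p\in\LL$,
$$
u_px_p(t)^2\le\norm{\xi(t)}_u^2\le V(\xi(t))\le V(0)\le N^2\delta^2u_p .
$$
We can therefore take $K_p=2\gamma N(1+K_{p+1})\ge K_{p+1}$. The case $p=1$ and (D3) prove the theorem.
\end{proof}

\begin{rem}
The closest results known to us concern Max-Weight queueing systems at critical load \cite{andrews2007} and their sensitivity to cumulative perturbations \cite{sharifnassab2020}. There the queue weights are fixed. Here they correspond to $1/u_i$, and the estimate has to hold for all $u$ at once. Arguments that work through the intersections of a family of hyperplanes are familiar from products of projections \cite{meshulam1996} and toric differential inclusions \cite{craciun2015}. Uniformity over diagonal scalings, for a single projection, is a theorem of Stewart \cite{stewart1989}. In Lemma~\ref{lem:V}, uniformity comes from eliminating variables in order of utilization and from tying $c_L$ to the subset sums of $u$.
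\end{rem}

Taking $\Delta=2\Tm$ answers the question of \cite{tang2021}.

\begin{cor}\label{cor:unr}
Unr-EDF is SRT-optimal on every unrelated platform. With any tie-breaking, the tardiness of every feasible sporadic task system is at most $2K(S)\Tm$.
\end{cor}

The constant produced by the proof is very large, at least doubly exponential in $n$, and we do not claim that it is sharp. The next example shows that it cannot be replaced by a function of $n$, $m$, and the ratios between the extreme speeds and between the extreme utilizations that stays bounded when these quantities do.

\begin{ex}[Nearly equal speeds]\label{ex:speeds}
Let $n=m=2$ and $0<\eps<1$, and let
$$
S=\begin{bmatrix}2&1\\1+\eps&1\end{bmatrix},\quad T_1=T_2=1,\quad C_1=1,\quad C_2=1+\eps .
$$
Both tasks release jobs of full cost at times $0,1,2,\dots$. The system is feasible, because $u=(1,1+\eps)\in\R$. All speeds and utilizations lie in $[1,2]$.
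\end{ex}

Here the weight (\ref{eq:unr}) of a task is the number of its released unfinished jobs. Suppose that $w_2(t)<1/\eps$ for all $t$. Whenever task $1$ is pending, we then have $2w_1+w_2>w_1+(1+\eps)w_2$. So task $1$ occupies processor $1$ during the first half of each period, and task $2$ receives at most $1+\eps/2$ units of work per period. This forces $w_2(t)\to\infty$, a contradiction. Hence $w_2(t)\ge1/\eps$ at some time $t$. By (\ref{eq:unr}), the current job of task $2$ at that time has tardiness at least $1/\eps-2$.

\subsection{Uniform and affinity platforms by a Razumikhin argument}

In the Razumikhin technique for delay equations \cite{razumikhin1956,hale1993}, a Lyapunov function has to decrease only when it is large compared with a supremum over the trajectory. We use this idea with one function for each $k\le m$. Whenever such a function is able to increase, we show that it is already small compared with a supremum of this kind. In one of two cases, this follows from the service delivered in the recent past.

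\begin{thm}\label{thm:greedy}
In every $\Delta$-greedy schedule of a feasible task system on a uniform or affinity platform with $m$ processors, every job has tardiness at most $(6m-1)\Delta$. In particular, tardiness under GEDF is at most $(6m-1)\Tm$.
\end{thm}

\begin{proof}
Put $s_{m+1}=s_m$ and $f_{m+1}=f_m+s_m$. Fix a finite horizon $\bar t$, and consider only times in $[0,\bar t\,]$. For a level $\lambda\ge0$, define
\begin{gather*}
\mu(\lambda,t)=\sum_{i:\,x_i(t)>\lambda}u_i,\qquad
\sigma(\lambda,t)=\sum_{i:\,x_i(t)>\lambda}r_i(t),\\
M(\lambda,t)=\sum_iu_i(x_i(t)-\lambda)^+,\quad
E(\lambda)=\sup_{t\le\bar t}M(\lambda,t).
\end{gather*}
The function $M(\cdot,t)$ is convex with right derivative $-\mu(\cdot,t)$, and $\mu\le f_m$ by (\ref{eq:feas}). Hence $E$ is convex and Lipschitz. It vanishes for $\lambda\ge\bar t$, because $x_i(t)\le t$. Let $-\zeta$ be the left derivative of $E$ on $(0,\infty)$. Then $\zeta$ is nonincreasing and $0\le\zeta\le f_m$.

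\emph{Step 1: basic estimates.} For $0\le k\le m$ and $\lambda\ge0$,
\begin{equation}\label{eq:round}
\mu(\lambda+\Delta,t)>f_k\ \Longrightarrow\ \sigma(\lambda,t)\ge f_{k+1}.
\end{equation}
Indeed, the set $Q=\set{i:x_i(t)>\lambda+\Delta}$ then has $\rk Q\ge k+1$ by (\ref{eq:feas}). By Definition~\ref{def:greedy}(i), every task in the shortest initial segment containing $Q$ has deviation greater than $\lambda$. By Definition~\ref{def:greedy}(ii), this segment receives a rate of at least $f_{k+1}$.

Next, (D2) shows that, for almost all $t$,
\begin{equation}\label{eq:dM}
\frac{d}{dt}M(\lambda(t),t)=
\begin{cases}
\mu-\sigma&\text{if }\dot\lambda(t)=0,\\
-\sigma&\text{if }\dot\lambda(t)=1,
\end{cases}
\end{equation}
where $\mu$ and $\sigma$ are evaluated at $(\lambda(t),t)$. Tasks with $x_i(t)=\lambda(t)$ contribute nothing, since a nonnegative function has zero derivative at any interior zero where it is differentiable. By (D1), jumps do not increase $M$.

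These two facts give the following estimate from the past. For $0\le k\le m$, $\lambda\ge0$, and $\eta>0$,
\begin{equation}\label{eq:past}
\begin{split}
&\mu(\lambda+\eta+\Delta,t)>f_k\\
&\qquad\Longrightarrow\ M(\lambda+\eta,t)\le E(\lambda)-\eta f_{k+1}.
\end{split}
\end{equation}
To see this, note that the premise forces $t>\eta$. For $\tau\in[t-\eta,t]$, put $\lambda(\tau)=\lambda+\eta-(t-\tau)$. By (D2), $\mu(\lambda(\tau)+\Delta,\tau)>f_k$. By (\ref{eq:round}) and (\ref{eq:dM}), $M(\lambda(\tau),\tau)$ decreases at a rate of at least $f_{k+1}$ on this interval. Its initial value is $M(\lambda,t-\eta)\le E(\lambda)$.

\emph{Step 2: an inequality for $E$.} Let $1\le k\le m$, $0\le\theta<1$, and $0<\ell\le b$. We claim that
\begin{equation}\label{eq:key}
\begin{split}
&\zeta(\ell)\le f_k+\theta s_{k+1}\\
&\qquad\Longrightarrow\ \int_\ell^b(\zeta(\lambda)-f_{k-1})\,d\lambda\le\frac{2\Delta s_k}{1-\theta}.
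\end{split}
\end{equation}
Assume the premise. Fix $\eta>\theta\Delta/(1-\theta)$, so that
\begin{equation}\label{eq:eta}
\theta(\eta+\Delta)<\eta,
\end{equation}
and put $a=\ell+\eta+\Delta$. It suffices to bound the integral by $2s_k(\eta+\Delta)$ and then let $\eta$ decrease to $\theta\Delta/(1-\theta)$. The integrand is at most $2s_k$, so we may assume $b\ge a$.

Let $B=E(b)+f_{k-1}(b-\ell)$. The integral equals $E(\ell)-B$. Consider the Lyapunov function and the threshold
\begin{gather*}
Z(t)=\min_{\ell\le\lambda\le a}\big(M(\lambda,t)+f_k(\lambda-\ell)\big),\\
\bar Z=\max\set{E(\ell)-\eta s_{k+1},\ B+s_k(\eta+2\Delta)}.
\end{gather*}
We show that $Z(t)\le\bar Z$ for all $t$. Call a time $t$ \emph{good} if
$$
\mu(a,t)\le f_k\quad\text{and}\quad\mu(a+\Delta,t)>f_{k-1}.
$$

Suppose first that $t$ is not good. If $\mu(a,t)>f_k$, then (\ref{eq:past}) gives
$$
Z(t)\le M(\ell+\eta,t)+f_k\eta\le E(\ell)-\eta s_{k+1}.
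$$
Otherwise, $\mu(\lambda,t)\le f_k$ for $\lambda\ge a$, and $\mu(\lambda,t)\le f_{k-1}$ for $\lambda\ge a+\Delta$. Integrating over $[a,b]$ gives
$$
M(a,t)\le E(b)+f_{k-1}(b-a)+s_k\Delta,
$$
and hence
$$
Z(t)\le M(a,t)+f_k(a-\ell)\le B+s_k(\eta+2\Delta).
$$
In both cases, $Z(t)\le\bar Z$.

Suppose now that $t$ is good. Time $0$ is not good. Let $t_0$ be the supremum of the times in $[0,t]$ that are not good. By (D2), $Z(t_0)\le Z(\tau)+f_m(t_0-\tau)$ for all $\tau\le t_0$, so $Z(t_0)\le\bar Z$. Let $\lambda_0$ attain the minimum in $Z(t_0)$, and put
$$
\lambda(\tau)=\min\set{a,\ \lambda_0+\tau-t_0}.
$$
Every $\tau\in(t_0,t]$ is good, and (\ref{eq:round}) gives
$$
\sigma(\lambda(\tau),\tau)\ge\sigma(a,\tau)\ge f_k\ge\mu(a,\tau).
$$
By (\ref{eq:dM}), the function $M(\lambda(\tau),\tau)+f_k(\lambda(\tau)-\ell)$ is nonincreasing on $[t_0,t]$, both while the level rises and while it rests at $a$. Thus $Z(t)\le Z(t_0)\le\bar Z$.

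We next bound $\sup_tZ(t)$ from below. Given $0<\eps<\ell$, choose $t$ with $M(\ell,t)\ge E(\ell)-\eps^2$. For $\lambda\ge\ell$, the convexity of $M(\cdot,t)$ and the bound $M(\ell-\eps,t)\le E(\ell-\eps)$ give
\begin{align*}
M(\lambda,t)\ge{}&E(\ell)-\eps^2\\
&-(\lambda-\ell)\Big(\frac{E(\ell-\eps)-E(\ell)}{\eps}+\eps\Big).
\end{align*}
As $\eps\to0$, the last factor tends to $\zeta(\ell)\le f_k+\theta s_{k+1}$. Therefore, by (\ref{eq:eta}),
$$
\bar Z\ge E(\ell)-\theta s_{k+1}(\eta+\Delta)>E(\ell)-\eta s_{k+1}.
$$
So the maximum that defines $\bar Z$ is attained by its second term, and
$$
E(\ell)-B\le\eta s_{k+1}+s_k(\eta+2\Delta)\le2s_k(\eta+\Delta).
$$
This proves (\ref{eq:key}).

\emph{Step 3: summation.} For $1\le k\le m$, let
\begin{align*}
\alpha_k&=\inf\set{\ell>0:\zeta(\ell)\le f_k},\\
\beta_k&=\inf\set{\ell>0:\zeta(\ell)\le f_k+s_{k+1}/2}.
\end{align*}
Then $\beta_m=0$. By continuity in $\ell$, the conclusion of (\ref{eq:key}) holds for $(\ell,\theta)=(\alpha_k,0)$ and for $(\ell,\theta)=(\beta_k,\frac12)$.

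Let $k\ge2$. We have $\beta_k\le\alpha_k\le\beta_{k-1}$. The integrand $\zeta-f_{k-1}$ is at least $s_k$ on $(\beta_k,\alpha_k)$ and at least $s_k/2$ on $(\alpha_k,\beta_{k-1})$. Taking $b=\beta_{k-1}$, we obtain
\begin{align*}
\tfrac12(\beta_{k-1}-\alpha_k)&\le2\Delta,\\
(\alpha_k-\beta_k)+\tfrac12(\beta_{k-1}-\alpha_k)&\le4\Delta.
\end{align*}
Adding these gives $\beta_{k-1}-\beta_k\le6\Delta$. Hence $\beta_1\le6(m-1)\Delta$.

For $k=1$, $\ell=\beta_1$, and large $b$, the conclusion of (\ref{eq:key}) reads $E(\beta_1)\le4\Delta s_1$. If $x_i(t)>\beta_1+\eta+\Delta$ for some $\eta>0$, then (\ref{eq:past}) with $k=0$ gives $\eta s_1\le E(\beta_1)$, so that $\eta\le4\Delta$. Consequently,
$$
x_i(t)\le\beta_1+5\Delta\le(6m-1)\Delta .
$$
The horizon was arbitrary, and (D3) completes the proof.
\end{proof}

\begin{rem}
Theorem~\ref{thm:greedy} improves on (\ref{eq:old}) for every task whenever $n\ge6m$, and by an unbounded factor as $u_{\min}/U\to0$. The analysis in \cite{tang2019} rests on the fact that an initial segment of the priority order receives at least its utilization. Implication (\ref{eq:round}) uses more, namely that this rate is rounded up to one of the $m$ values $f_k$. The theorem also covers window-constrained priorities \cite{leontyev2010}. If jobs are ordered by priority points that lie within a distance $\psi$ of the interval from release to deadline, then the schedule is $(2\Tm+2\psi)$-greedy.
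\end{rem}

The last example shows that Theorem~\ref{thm:greedy} is sharp up to a constant factor in both models.

\begin{ex}[Tardiness linear in $m$]\label{ex:ladder}
Fix $0<\eps<1$. There are $m$ groups of $\nu$ tasks each. A task of group $k$ has period $1$ and cost $s_k/\nu$. It releases jobs of full cost at the times $o_k,o_k+1,o_k+2,\dots$, where $o_k=(m-k)\eps$. We consider two cases.
\begin{itemize}
\item[(I)] The platform is any uniform platform with $s_1>\cdots>s_m$, and $\nu=1$. We put $\vartheta=0$.
\item[(II)] The platform is an affinity platform, and $\nu\ge2$. Group $1$ may use only processor $1$, and group $k\ge2$ may use processors $k-1$ and $k$. We put $\vartheta=1/\nu$.
\end{itemize}
Reserving processor $k$ for group $k$ shows that the system is feasible. We claim that the supremum of the tardiness under GEDF is at least $(m-1)(1-\eps-\vartheta)$.
\end{ex}

Let $W_k(t)$ be the work received by group $k$ up to time $t$, and let
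$$
y_k(t)=t-o_k-W_k(t)/s_k .
$$
Then $y_k(t)\le\max_ix_i(t)$, which is bounded by the proof of Theorem~\ref{thm:greedy}. Groups $1,\dots,k$ together never receive a rate above $f_k$, so $\sum_{j\le k}s_jy_j(t)$ is nondecreasing. Hence each $y_k$ has a finite limit $\bar y_k$. We have $\bar y_k\ge0$, since $y_k\ge0$ at the release times of group $k$.

Call a time \emph{regular} if each group $k$ receives exactly the rate $s_k$. Since $\R$ is finite, at irregular times one of the above sums grows at a rate bounded away from zero. The irregular times therefore have finite measure. At a regular time, processor $k$ serves one task of group $k$, for every $k$, and the GEDF order has the following property.
\begin{itemize}
\item In case (I), task $k$ precedes task $k+1$.
\item In case (II), the running task of group $k$ precedes every waiting pending task of groups $k$ and $k+1$. Indeed, such a task could replace it on processor $k$, and would have been selected had it come first.
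\end{itemize}

For an integer $J\ge1$, let $t_k(J)$ be the time at which group $k$ completes all its jobs with deadlines up to $o_k+J$. Before $t_k(J)$, later jobs of the group can run only at irregular times in $[J,\infty)$. So they receive $o(1)$ work before $t_k(J)$, as $J\to\infty$. It follows that $W_k(t_k(J))=Js_k+o(1)$, that is,
\begin{equation}\label{eq:finish}
t_k(J)=o_k+J+\bar y_k+o(1).
\end{equation}

Suppose that $\bar y_k-\bar y_{k+1}<1-\eps-\vartheta$ for some $k<m$. Choose a compact interval $P$ of positive length inside
$$
(o_k+\bar y_k,\ o_{k+1}+1+\bar y_{k+1}-\vartheta).
$$
Let $J$ be large and $t\in J+P$. Then $t>t_k(J)$, so every pending task of group $k$ has a deadline of at least $o_k+J+1$. Also $t>o_{k+1}+J$ and $W_{k+1}(t)<(J+1-\vartheta)s_{k+1}$. So group $k+1$ has more than $\vartheta s_{k+1}$ units of released unfinished work with deadlines of at most $o_{k+1}+J+1<o_k+J+1$.

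In case (I), this shows that $t$ is irregular. In case (II), the unfinished work belongs to at least two tasks. For $t\ge t_{k+1}(J)$, this holds because each task has at most $1/\nu$ of it. For $t<t_{k+1}(J)$, it holds because the $\nu$ jobs with deadline $o_{k+1}+J+1$ have received only $o(1)$ work. At a regular time one of these tasks would be waiting, although it precedes the running task of group $k$. So $t$ is again irregular.

Thus $J+P$ consists of irregular times for all large $J$, which is impossible. We conclude that $\bar y_1\ge(m-1)(1-\eps-\vartheta)$, and (\ref{eq:finish}) proves the claim. Since $\eps$ and $\vartheta$ can be arbitrarily small, no bound below $(m-1)\Tm$ holds in either model. All periods in this example are equal. On identical processors without affinities, periodic systems of this kind have a tardiness bound independent of $m$ \cite{ahmed2021}.

\section{Conclusions}

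Unr-EDF is SRT-optimal on all unrelated multiprocessors, with a tardiness bound that depends only on the speeds and the largest period. On uniform multiprocessors and under affinity masks, the worst-case tardiness of GEDF has the order $m\Tm$, whatever the number of tasks and their utilizations. The first result rests on a piecewise quadratic Lyapunov function and the second on a Razumikhin argument. The exact constant between $m-1$ and $6m-1$, and the true size of $K(S)$, remain to be determined.

\end{document}
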